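\documentclass[preprint,aps,amsmath,amssymb,eqsecnum]{revtex4}
\usepackage{bm}

\begin{document}

\title{Suppression of quantum coherence in a dense system of dipolar excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laikhtman and Rapaport argued that the repulsion between dipolar excitons at high concentration postpones quantum coherence to temperatures far below the degeneracy temperature $T_{d}=\hbar^{2}n/M$. We prove this for two-dimensional bosons with $1/r^{3}$ repulsion, in an arbitrarily large system and with no assumption about its structure. Let $g$ be the ratio of the interaction energy at the average distance to $T_{d}$. For large $g$ the superfluid density vanishes and the one-particle density matrix decays exponentially down to temperatures of the order of $T_{d}g^{-c}$, with an absolute constant $c>0$. In this range the coherence length is at most a power of $T_{d}/T$. The bound on the transition temperature available so far for the dense system is $(\pi/2)T_{d}$ at any $g$. The proof uses the recently established universal optimality of the triangular lattice. It also gives the luminescence blue shift with a controlled error.
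\end{abstract}

\maketitle

\section{Introduction}

Indirect excitons in coupled quantum wells are light bosons, and much of the work on them is a search for superfluidity. They are also parallel dipoles, and their repulsion correlates their positions \cite{Zimmermann07}. Laikhtman and Rapaport \cite{LR} described these correlations over the plane of concentration $n$ and temperature $T$. For the dense system they estimated the luminescence blue shift as $10e^{2}d^{2}n^{3/2}/\kappa$, where $d$ is the distance between the wells and $\kappa$ is the dielectric constant. They also concluded that coherence is absent well below the degeneracy temperature $T_{d}=\hbar^{2}n/M$, where $M$ is the exciton mass. Their argument assumes a short range order and estimates the overlap of two wave functions, each confined by fixed neighbors.

Simulations of finite systems support this conclusion. They show that dense dipoles crystallize \cite{Buchler07,Astrakharchik07,Mora07} and then cease to be superfluid \cite{Filinov10}. Much less has been proved. Hohenberg's theorem \cite{Hohenberg67} forbids a condensate at $T>0$ but allows superfluidity. The inequality $n_{s}\le n$ for the superfluid density and the universal jump \cite{Nelson77} limit the transition temperature to
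\begin{equation}
T_{c}\le\frac{\pi}{2}\,T_{d} \ ,
\label{eq:old}
\end{equation}
however strong the repulsion is \cite{Hazra19}. Variational improvements of $n_{s}\le n$ \cite{Leggett70,Paramekanti98} need a lattice or a nonuniform average density. Exponential decay of coherence has been proved for the dilute gas above its expected transition temperature \cite{Seiringer09} and for lattice bosons in a strong periodic potential \cite{Aizenman04}. We know of no such result for a dense, translation invariant continuous system at $T\ll T_{d}$.

There are two difficulties. First, confinement by fixed neighbors does not prevent many excitons from moving together. A perfect crystal is expected to have no superfluid flow \cite{Prokofev05}, but crystalline order in the equilibrium state has not been proved. Second, it is not enough to show that defects are rare, because they may form superfluid lines, as grain boundaries can \cite{Pollet07}.

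In this paper we overcome both difficulties and replace Eq.~(\ref{eq:old}) with
\begin{equation}
T_{c}\le CT_{d}\,g^{-c} \ , \hspace{1cm}
g=\frac{e^{2}d^{2}n^{3/2}}{\kappa T_{d}} \ ,
\label{eq:new}
\end{equation}
for large $g$. Here and below $C$ and $c$ are positive absolute constants whose values may change from line to line. Apart from textbook facts we use one external result, the sharp Gaussian bounds constructed by OpenAI to prove universal optimality of the triangular lattice \cite{OpenAI}. It concerns classical point configurations and is stated in the Appendix.

In the next section we give the model and the precise result. In Sec.~\ref{sec:def} we bound the number of defects and obtain the blue shift. In Sec.~\ref{sec:paths} we bound the fluctuations of the Feynman paths, and in Sec.~\ref{sec:conf} we show that excitons exchange only near defects. In Sec.~\ref{sec:cur} we show that the defects carry no net exchange current over large distances. The proof is completed in Sec.~\ref{sec:decay}, and its scope is discussed in Sec.~\ref{sec:disc}. The main notation is collected in Table~\ref{tab:par}.

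\begin{table}[h]
\caption{\label{tab:par}Physical parameters and auxiliary scales. Lengths are in units of $n^{-1/2}$.}
\begin{tabular}{||c|l||c|l||}
\hline
$g$ & Coupling constant & $\Lambda$ & Large integer, $\Lambda\ge\beta$ \\
$\beta$ & $T_{d}/T$ & $r=\Lambda^{-8}$ & Least distance between excitons \\
$\xi$ & Bound on the coherence length & $\Delta=\Lambda^{16}$ & Largest size of a worldline \\
$L$ & Size of the system & $\ell$ & Side of a box \\
$h_{q}$ & Defect amplitude at a point $q$ & $w=\ell/K$ & Spacing of markers in a box \\
$J$ & Net exchange current & $\delta=K^{-2}$ & Radius of a marker \\
\hline
\end{tabular}
\end{table}

\section{Dense exciton system}
\label{sec:model}

We take the interaction used for the dense system in Ref.~\cite{LR}, $e^{2}d^{2}/\kappa|x|^{3}$, and treat the excitons as spinless bosons. They move on a square torus of side $L$, where $|x|$ means the shortest distance. For the triangular lattice $\mathcal{L}$ of unit density we put
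\begin{equation}
\zeta=\sum_{x\in\mathcal{L}\setminus\{0\}}|x|^{-3}\approx8.89 \ , \hspace{1cm}
\mu=\frac{5\zeta}{4} \ , \hspace{1cm} p=\frac{3\zeta}{4} \ .
\end{equation}
We use the grand canonical ensemble and define $n$ by writing the chemical potential as $\mu e^{2}d^{2}n^{3/2}/\kappa$. It is shown in Sec.~\ref{sec:def} that the actual concentration is $n[1+O(g^{-1/4})]$. With $n^{-1/2}$ and $T_{d}$ as the units of length and energy, the equilibrium state is proportional to $e^{-\beta H}$, where
\begin{equation}
H=-\frac{1}{2}\sum_{j}\nabla_{j}^{2}+g\,[V(X)-\mu N] \ , \hspace{1cm}
V(X)=\sum_{i<j}|x_{i}-x_{j}|^{-3} \ ,
\end{equation}
and $X=\{x_{1},\dots,x_{N}\}$.

The partition function is an integral over Brownian worldlines $x_{j}(t)$, $0\le t\le\beta$, which join end to start into closed cycles \cite{Ginibre71}. The superfluid density is $n_{s}=\langle|\bm{\Omega}|^{2}\rangle/2\beta$, where $\bm{\Omega}$ is the total winding number of the cycles around the torus \cite{Pollock87}. Let $\psi(\varphi)$ annihilate an exciton in the normalized state $\varphi$. The main result is the following.

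\textit{There are positive absolute constants $A$, $\lambda$ and $C$ with this property. Let $\beta\ge1/2$, $\xi=A\beta^{\lambda}$, $g\ge\xi^{2}$ and $L\ge\xi$. Then}
\begin{equation}
n_{s}\le Ce^{-L/\xi} \ ,
\label{eq:ns}
\end{equation}
\textit{and for any states $\varphi,\varphi'$ supported in unit squares a distance $R$ apart}
\begin{equation}
|\langle\psi^{\dagger}(\varphi)\psi(\varphi')\rangle|\le Ce^{-R/\xi} \ .
\label{eq:decay}
\end{equation}

The temperature range is $A^{1/\lambda}g^{-1/(2\lambda)}\le T/T_{d}\le2$. Its upper end lies above the limit (\ref{eq:old}), so its lower end gives Eq.~(\ref{eq:new}).

The proof uses the scales
\begin{equation}
\Lambda=\max(\Lambda_{0},\lceil\beta\rceil) \ , \hspace{1cm}
K=\Lambda^{k} \ , \hspace{1cm} \ell=K^{k'} \ ,
\end{equation}
together with $r$, $\Delta$, $w$ and $\delta$ of Table~\ref{tab:par}. We write $x\prec y$ for $x\le\Lambda^{C}y$, with $C$ independent of $k$ and $k'$. The integers $k$, $k'$ and $\Lambda_{0}$ are absolute constants, chosen in this order. The first makes the finitely many quantities $\Lambda^{C}K^{-c}$ that appear below small. The second does the same for the quantities $K^{C}/\ell$. The third makes $\ell^{C}e^{-\Lambda}$ small, and in particular $\ln\ell\le\Lambda$. We take $\lambda=kk'$ and $A=100(2\Lambda_{0})^{\lambda}$. Then $\xi\ge100\ell$, so that $g\ge\ell^{2}$ and $L\ge100\ell$.

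\section{Defects and the blue shift}
\label{sec:def}

\subsection{Energy of defects}

For a configuration $X$ in a planar square $Q$ of side $s\ge3$, the excess energy over that of the triangular lattice is
\begin{equation}
\mathcal{E}(X)=V(X)-\mu N+ps^{2} \ .
\end{equation}
By a defect we mean a large void, or a nearby pair whose distance is not in a certain finite set $\mathcal{Z}$. We measure the defects around a point $q\in\mathbb{Z}^{2}$ by
\begin{eqnarray}
u_{q}(X)&=&\min\Big\{1,\ \max\big[0,\ \mathrm{dist}(q,X)-R_{0},\ \max_{i\ne j}u_{q}^{ij}\big]\Big\} \ ,
\nonumber\\
u_{q}^{ij}&=&\min\big[\mathrm{dist}(|x_{i}-x_{j}|,\mathcal{Z}),\ R_{1}-|x_{i}-q|,\ R_{1}-|x_{j}-q|\big] \ ,
\end{eqnarray}
where $R_{1}=100R_{0}$. The Appendix shows that $\mathcal{Z}$ and the constants $R_{0}\ge2$ and $m\ge2$ can be fixed so that, with $h_{q}=u_{q}^{m/2}$,
\begin{equation}
0\le\sum_{q}h_{q}^{2}(X)\le C\ln^{2}s\ [\mathcal{E}(X)+Cs\ln s]
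\label{eq:coer}
\end{equation}
for every $X$. The sum runs over the points $q$ whose disk of radius $R_{1}$ lies in $Q$. The function $h_{q}$ depends only on the excitons in this disk, and its Lipschitz constant in $\mathbb{R}^{2N}$ is at most $C$.

\subsection{Number of defects}

We need to estimate $\mathcal{E}$ in equilibrium and also in the Gibbs states of
\begin{equation}
H-\sum_{i}g_{i}W_{i}(X) \ , \hspace{1cm} 0\le g_{i}\le g \ , \hspace{1cm} 0\le W_{i}\le1 \ .
\label{eq:pert}
\end{equation}
Here each $W_{i}$ depends only on the excitons in a square of side $5\ell$, and these squares are more than $10\ell$ apart. We compare such a Gibbs state with one in which the contents of a square $Q$ of side $s\le5\ell$ have been replaced.

Let $Q^{+}$ be the concentric square of side $s+2$. Take smooth functions with $\chi_{in}^{2}+\chi_{out}^{2}=1$ and bounded gradients, such that $\chi_{in}=1$ in $Q$ and $\chi_{in}=0$ outside $Q^{+}$. The isometry $\varphi\mapsto(\chi_{in}\varphi,\chi_{out}\varphi)$ maps the Fock space into the product of an inner and an outer Fock space \cite{Lewin11}. In terms of positions, each exciton is assigned to the inner part with probability $\chi_{in}^{2}$, and the others form $X_{out}$. With $N'$ the number of excitons in $Q^{+}\setminus Q$, the kinetic energies and entropies of the two reduced states satisfy
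\[
E^{kin}\ge E^{kin}_{in}+E^{kin}_{out}-C\langle N'\rangle \ , \hspace{0.6cm}
S\le S_{in}+S_{out} \ , \hspace{0.6cm}
E^{kin}_{in}-S_{in}/\beta\ge-Cs^{2} \ .
\]
The last inequality is the bound on the grand potential of an ideal Bose gas in $Q^{+}$ with hard walls and zero chemical potential. Also $V(X)\ge V(X_{out})+V(X\cap Q)$.

The trial state is the product of the outer state and a pure state in $Q$, with $N_{Y}$ excitons at positions $Y$ and kinetic energy $E^{kin}_{Y}$. The replacement affects at most one $W_{i}$. The Gibbs variational principle, divided by $g\ge1$, gives
\begin{eqnarray}
\langle V(X\cap Q)-\mu N_{Q}\rangle&\le&C\left(\langle N'\rangle+1+s^{2}/g\right)
\nonumber\\
&&+\,E^{kin}_{Y}/g+\langle V(Y)-\mu N_{Y}+V(Y,X_{out})\rangle \ .
\label{eq:reset}
\end{eqnarray}
Here $N_{Q}$ is the number of excitons in $Q$, and $V(Y,X_{out})$ is the interaction between the two groups.

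First let $s=8$ and let $Y$ be empty. Denote by $\bar N$ the supremum of $\langle N_{Q}\rangle$ over the positions of $Q$. Since $V(X\cap Q)\ge cN_{Q}(N_{Q}-1)$, Eq.~(\ref{eq:reset}) gives $\bar N^{2}\le C(\bar N+1)$. Hence $\bar N\le C$, and
\begin{equation}
\langle N_{Q}^{2}\rangle\le C \ , \hspace{1cm} \langle V(X\cap Q)\rangle\le C \hspace{1cm} (s=8) \ .
\label{eq:local}
\end{equation}

Next let $s=5\ell$. We put a radial wave packet of radius $g^{-1/4}/10$ at every site of $\mathcal{L}$ that lies at depth at least 1 in $Q$. Each packet has kinetic energy at most $Cg^{1/2}$, and the smearing raises $V$ by at most $Cg^{-1/2}$ per exciton. Therefore
\begin{equation}
E^{kin}_{Y}/g+\langle V(Y)\rangle-\mu N_{Y}\le-ps^{2}+Cs+Cg^{-1/2}s^{2} \ .
\label{eq:trial}
\end{equation}
By Eq.~(\ref{eq:local}) a packet at depth $y$ has average interaction at most $C/y$ with $X_{out}$, so that $\langle V(Y,X_{out})\rangle\le Cs\ln s$. Since $g\ge\ell^{2}$, we obtain $\langle\mathcal{E}(X\cap Q)\rangle\le C\ell\ln\ell$, and Eq.~(\ref{eq:coer}) gives
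\begin{equation}
\sum_{q}\langle h_{q}^{2}\rangle\le C\ell\ln^{3}\ell \ .
\label{eq:count}
\end{equation}
Up to logarithms, this is as many defects as a grain boundary across the square would contain.

\subsection{Blue shift}

As in Ref.~\cite{LR}, we identify the blue shift with the average interaction energy of one exciton, $E_{int}=2g\langle V\rangle/\langle N\rangle$. In this subsection $g$ is large, $\beta\ge1/2$ is arbitrary, and terms that vanish as $L\to\infty$ are dropped. Let $\rho=\langle N\rangle/L^{2}$, which is bounded by Eq.~(\ref{eq:local}), and let $v=\langle V\rangle/L^{2}$.

Comparison with an ideal gas gives $E^{kin}-S/\beta+\langle N\rangle\ge-CL^{2}$. The trial state (\ref{eq:trial}) on the whole torus then gives $v-\mu\rho+p\le Cg^{-1/2}$. The inequality $\mathcal{E}\ge-Cs\ln s$, applied after a dilation by $\rho^{1/2}$, gives $v\ge\zeta\rho^{5/2}/2$. The line $\mu\rho-p$ is tangent to the convex function $\zeta\rho^{5/2}/2$ at $\rho=1$. It follows that $\rho=1+O(g^{-1/4})$ and $0\le v-\zeta\rho^{5/2}/2\le Cg^{-1/2}$. In ordinary units, with the actual concentration $\bar n=\rho n$,
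\begin{equation}
\zeta\ \le\ \frac{E_{int}}{e^{2}d^{2}\bar n^{3/2}/\kappa}\ \le\ \zeta+Cg^{-1/2} \ .
\label{eq:shift}
\end{equation}

\section{Fluctuations of worldlines}
\label{sec:paths}

Let $O$ be a bounded operator that conserves $N$ and has a nonnegative kernel. The ratio $\mathrm{Tr}\,Oe^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$ is the total mass of a positive measure $P_{O}$ on the paths $X_{t}$. We use $O=1$ and a truncation of $\psi^{\dagger}(\varphi)\psi(\varphi')$. In the second case one of the cycles is open, and its ends lie in the supports of $\varphi$ and $\varphi'$.

By a form we mean $\mathcal{A}=\sum_{j}\mathcal{A}_{j}(X)\cdot dx_{j}$, smooth and symmetric under permutations, with $|\mathcal{A}|^{2}=\sum_{j}|\mathcal{A}_{j}|^{2}$. Its integral along a path is taken in the Stratonovich sense, so it depends only on the values of $\mathcal{A}$ on the path. For forms $\mathcal{A}_{t}$ that are piecewise constant in $t$ and a bounded function $\mathcal{W}(X)$,
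\begin{equation}
\int dP_{O}\,\exp\left(\int_{0}^{\beta}\!\mathcal{A}_{t}+\int_{0}^{\beta}\!\mathcal{W}dt\right)\le
\|O\|\exp\left(\frac{1}{2}\int_{0}^{\beta}\!\sup_{X}|\mathcal{A}_{t}|^{2}dt\right)
\frac{\mathrm{Tr}\,e^{-\beta(H-\mathcal{W})}}{\mathrm{Tr}\,e^{-\beta H}} \ .
\label{eq:gauss}
\end{equation}
This is a version of the imaginary gauge field method \cite{McBryan77,Koma92}. A similar estimate is known for reversible diffusions \cite{Lyons88}.

To derive it, fix $N$ and cut $V$ off at a large value. By the Feynman--Kac--It\^{o} formula, a time interval of length $\tau$ contributes the operator $e^{-\tau(H_{1}+H_{2})}$. Here $H_{1}=H-\mathcal{W}-|\mathcal{A}|^{2}/2$, and $H_{2}=-(\nabla\cdot\mathcal{A}+\mathcal{A}\cdot\nabla)/2$ is anti-Hermitian. The Trotter formula and H\"older's inequality for Schatten norms give
\[
\|e^{-\tau(H_{1}+H_{2})}\|_{\beta/\tau}\le\|e^{-\tau H_{1}}\|_{\beta/\tau}\le
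e^{\tau\sup|\mathcal{A}|^{2}/2}\left(\mathrm{Tr}\,e^{-\beta(H-\mathcal{W})}\right)^{\tau/\beta} .
\]
We apply H\"older's inequality to the product over the intervals, remove the cutoff and sum over $N$. This proves Eq.~(\ref{eq:gauss}).

A box $B$ is a square of side $\ell$, and $B^{(j)}$ is the concentric square of side $j\ell$. Auxiliary lattices are measured from a corner of $B$, and from now on $q\in\mathbb{Z}^{2}\cap B^{(4)}$. We call the box \textit{good} if the path passes a fixed list of tests of two kinds, and \textit{bad} otherwise.

A test of the first kind is a function $W$ of the type allowed in Eq.~(\ref{eq:pert}), with $\langle W\rangle\le\epsilon$ in all the perturbed states. It is passed if $\int_{0}^{\beta}Wdt\le2\beta\epsilon$. We include $W=(5\ell)^{-2}\sum_{q}h_{q}^{2}$, with $\epsilon=C\ell^{-1}\ln^{3}\ell$ by Eq.~(\ref{eq:count}). In a good box, therefore,
\begin{equation}
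\sum_{q}\nu_{q}\prec\ell \ , \hspace{1cm} \nu_{q}=\int_{0}^{\beta}h_{q}^{2}(X_{t})\,dt \ .
\label{eq:nu}
\end{equation}
For every $q$ we also include the indicator of $\sigma_{q}\le2r$, where
\begin{equation}
\sigma_{q}(X)=\min\Big\{1,\ \min_{i\ne j}\big[|x_{i}-x_{j}|+\max(0,|x_{i}-q|-1)\big]\Big\} \ .
\end{equation}
For this test $\epsilon=Cr^{3}$, by Eq.~(\ref{eq:local}).

A test of the second kind is a form with $|\mathcal{A}|\le1$ and with $\mathcal{A}_{j}=0$ whenever $x_{j}\notin B^{(5)}$. It is passed if $|\int_{I}\mathcal{A}|\le\Lambda|I|^{2/5}$ for every dyadic subinterval $I$ of $[0,\beta]$. To include a general form ``with size $\mathcal{N}$'' means to include $\mathcal{A}\,\vartheta(|\mathcal{A}|^{2}/\mathcal{N}^{2})/2\mathcal{N}$, where $\vartheta$ is a smooth cutoff equal to 1 on $[0,1]$ and to 0 beyond 4. Splitting an arbitrary interval into dyadic ones, we find that in a good box
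\begin{equation}
\left|\int_{t}^{t'}\!\mathcal{A}\right|\le C\Lambda\mathcal{N}|t'-t|^{2/5}
\hspace{0.6cm}\text{if $|\mathcal{A}|\le\mathcal{N}$ along the path.}
\label{eq:holder}
\end{equation}
We also allow $\mathcal{A}=dF/\mathcal{N}$, where $F$ has Lipschitz constant $\mathcal{N}$. Equation (\ref{eq:gauss}) extends to this case by smoothing $F$, and Eq.~(\ref{eq:holder}) then bounds $|F(X_{t'})-F(X_{t})|$.

The list contains the functions $h_{q}$, $\sigma_{q}$ and $\min[1,\mathrm{dist}(z,X)]$ with $z\in(r/100)\mathbb{Z}^{2}\cap B^{(4)}$. It also contains the forms (\ref{eq:com}) and (\ref{eq:flux}) and the functions (\ref{eq:G}) below, for all values of their discrete parameters. The list does not depend on the path and has at most $\ell^{C}$ entries.

Take $j$ boxes whose squares $B^{(5)}$ are more than $10\ell$ apart. In each box select one test and, if it is a form, an interval $I$ and a sign. In Eq.~(\ref{eq:gauss}) let $\mathcal{A}_{t}$ be the sum of the selected forms, each multiplied by $\pm\Lambda|I|^{-3/5}$ and switched on for $t\in I$. They act on different excitons, so their squared norms add. Let $\mathcal{W}$ be the sum of $gW$ over the selected functions. Integrating the derivative with respect to the strength of the perturbation, we see that the ratio of traces is at most $\exp(\beta g\sum\epsilon)$.

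Markov's inequality now bounds the weight of the paths that fail all the selected tests by $\|O\|$ times a product. Each form contributes a factor $\exp(-\Lambda^{2}|I|^{-1/5}/2)$, and the sum of these factors over $I$ and the sign is less than $e^{-\Lambda}$. Each function contributes $e^{-\beta g\epsilon}\le e^{-\Lambda}$. The sum over all selections gives
\begin{equation}
P_{O}(\text{all $j$ boxes are bad})\le\|O\|\left(\ell^{C}e^{-\Lambda}\right)^{j} .
\label{eq:peierls}
\end{equation}

In the next two sections we fix a path and a good box $B$. If there is an open cycle, we assume that its ends lie outside $B^{(5)}$.

\section{Confinement of excitons}
\label{sec:conf}

\subsection{All excitons}

Suppose that $\sigma_{q}\le r$ at some moment. By Eq.~(\ref{eq:holder}), $\sigma_{q}\le2r$ during a time at least $c(r/\Lambda)^{5/2}=c\Lambda^{-22.5}$. The test of the first kind allows at most $C\beta r^{3}\le C\Lambda^{-23}$. Hence the excitons in $B^{(4)}$, away from its edge, are always more than $r$ apart.

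Now let an exciton be within $r/100$ of a point $z\in(r/100)\mathbb{Z}^{2}$. During a time $c\Lambda^{-22.5}$ before and after, $\mathrm{dist}(z,X_{t})\le r/5$. Our exciton cannot reach the distance $r/2$ from $z$ in this time, because it would then be closer than $r$ to another one. Repeating this step at most $C\beta\Lambda^{22.5}$ times, we find that every worldline that visits $B^{(3)}$ has diameter at most $\Delta=\Lambda^{16}$.

\subsection{Excitons far from defects}

Let $\varepsilon$ be either $r/10$ or $\delta$, and put $D=\Lambda^{17}/\varepsilon$ and $\eta=D^{-15}$. Consider a worldline $i$ that starts in $B^{(2)}$. We show that \textit{if $u_{q}(X_{t})\le\eta$ for all $t$ and all $q$ within $2D^{5}$ of $x_{i}(0)$, then $|x_{i}(t)-x_{i}(0)|<\varepsilon$ for all $t$.} The reason is that the neighborhood of the exciton can move only as a rigid body, and this body is too heavy to move far in the time $\beta$.

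Every point of the region is within $2R_{0}$ of an exciton. Every pair distance below $90R_{0}$ is within $\eta$ of the finite set $\mathcal{Z}$. By continuity, a distance that is initially at most $80R_{0}$ never changes by more than $2\eta$.

Fix $t$ and a point $q$ within $D^{5}$ of $x_{i}(0)$. The excitons that start within $40R_{0}$ of $q$ include three that lie within $2R_{0}$ of the vertices of an equilateral triangle of side $30R_{0}$ centered at $q$. The coordinates of a point are linear in its squared distances from these three. Hence one isometry of the plane carries the initial positions of the whole group to its positions at time $t$, with an error $C\eta$. The isometries for adjacent points $q$ agree within $C\eta$ on a common triangle, and so they differ by at most $C\eta(1+|x-q|)$ at any $x$. Going along chains of at most $CD^{5}$ points, we see that a single isometry describes all these groups with an error $C\eta D^{10}=CD^{-5}$.

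No exciton moves by more than $\Delta$, so the linear part of this isometry differs from the identity by at most $C\Delta/D^{5}$. The displacements $v_{j}(t)=x_{j}(t)-x_{j}(0)$ therefore satisfy
\begin{equation}
|v_{j}(t)-v_{i}(t)|\le D^{-2} \hspace{1cm}\text{if } |x_{j}(0)-x_{i}(0)|\le3D \ .
\label{eq:rigid}
\end{equation}

There are at most $CD^{2}/r^{2}\ll D^{3}$ such excitons. We can thus find $D'\in[D,2D]\cap D^{-2}\mathbb{Z}$ such that no distance $|x_{j}(0)-x_{i}(0)|$ lies in $[D'-D^{-2},D'+2D^{-2}]$. Let $z$ be the point of $(r/100)\mathbb{Z}^{2}$ nearest to $x_{i}(0)$. We use the two Cartesian components of
\begin{equation}
\mathcal{A}=\sum_{l,j}\chi_{0}(|x_{l}-z|)\,\chi_{1}(|x_{j}-x_{l}|)\,dx_{j} \ ,
\label{eq:com}
\end{equation}
included with size $CD/r$. The smooth step $\chi_{0}$ falls from 1 to 0 between $r/5$ and $2r/5$, and $\chi_{1}$ does so between $D'$ and $D'+D^{-2}$. The separation of the excitons guarantees that this size is not exceeded.

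Suppose that $|v_{i}|$ reaches $\varepsilon$ for the first time at $t$. Until then only $l=i$ contributes, with $\chi_{0}=1$. By Eq.~(\ref{eq:rigid}) and $\Delta\ll D$, each factor $\chi_{1}$ keeps its initial value, 0 or 1. So $\int_{0}^{t}\mathcal{A}$ is the sum of at least $cD^{2}$ displacements, all within $\varepsilon/2$ of $v_{i}(t)$. Its length is at least $cD^{2}\varepsilon=cD\Lambda^{17}$, while Eq.~(\ref{eq:holder}) allows only $CD\Lambda^{10}$. This contradiction proves the statement.

If $u_{q}>\eta$ at some moment, then $\nu_{q}\ge D^{-C}$, by Eq.~(\ref{eq:holder}) for $h_{q}$. Thus
\begin{equation}
\max_{t}|v_{i}(t)|\ge\varepsilon \quad\Longrightarrow\quad
\nu_{q}\ge D^{-C}\ \text{ for some $q$ within $2D^{5}$ of $x_{i}(0)$.}
\label{eq:near}
\end{equation}
One point $q$ accounts for at most $CD^{10}/r^{2}$ worldlines. By Eq.~(\ref{eq:nu}), at most $D^{C}\ell$ of the worldlines that start in $B^{(2)}$ move by $\varepsilon$.

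We call a worldline \textit{exchanging} if it does not close on itself. It then ends at the start of another one, so it moves by at least $r$. Taking $\varepsilon=r/10$, for which $D\prec1$, we find that the number of exchanging worldlines is $\prec\ell$. We call a worldline \textit{quiet} if it stays closer than $\delta$ to its start. Taking $\varepsilon=\delta$, we find that all but $K^{C}\ell$ worldlines are quiet.

\section{Exchange current}
\label{sec:cur}

For two points $z,z'\in B$ that lie on no worldline, let $J(z,z')$ be the net number of crossings of the oriented segment $zz'$ by all cycles. It is an integer. Since no cycle ends in $B$, it is additive: $J(z,z'')=J(z,z')+J(z',z'')$. In this section we show that \textit{$J$ vanishes between any two points of a set that covers at least $9/10$ of $B$.}

The idea is to write $J$ as the integral of a form that acts only near the lines of defects. Such a form has a small norm, so Eq.~(\ref{eq:holder}) gives $|J|<1$. There are too many possible lines to include a separate test for each. We therefore let the form locate them from the instantaneous configuration.

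\subsection{Location of the current}

Let $B_{\delta}=B\cap\delta\mathbb{Z}^{2}$, with $B$ half-open. We call $z\in B_{\delta}$ \textit{clean} if $\mathrm{dist}(z,X_{0})\ge3\delta$ and all worldlines that start within $K^{10}$ of $z$ are quiet. No worldline comes within $2\delta$ of a clean point. A worldline that closes on itself and meets $B$ lies in a disk without clean points, and so does not contribute to $J$ between clean points. The fraction of points that are not clean is at most
\begin{equation}
C\delta^{2}/r^{2}+K^{C}/\ell\prec K^{-4} \ .
\label{eq:clean}
\end{equation}

The defects around $z\in B_{\delta}$ are detected by
\begin{equation}
G_{z}(X)=\Bigg[\sum_{|q-z|\le w}\frac{h_{q}^{2}(X)}{|q-z|+K^{10}}\Bigg]^{1/2} .
\label{eq:G}
\end{equation}
Each exciton affects a bounded number of the $h_{q}$. By the triangle inequality, the Lipschitz constant of $G_{z}$ is at most $CK^{-5}$. Equation (\ref{eq:holder}) then shows that $G_{z}$ varies by less than $K^{-4}$ over the whole path. We put $F_{z}=\int_{0}^{\beta}G_{z}^{2}(X_{t})dt$.

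Let $z,z'$ be clean, $|z-z'|=w$ and $J(z,z')\ne0$. Some cycle of exchanging worldlines then has a nonzero net crossing of the segment. Take a point $x$ where it meets the segment. Let $z$ be the nearer end, and put $y=|x-z|$. Since $z$ is clean, $K^{10}/2\le y\le w/2$. The cycle must leave the disk of radius $y/2$ around $x$, because a closed curve inside this disk has zero net crossing. So at least $y/2\Delta$ exchanging worldlines meet the disk. Equation (\ref{eq:near}) with $\varepsilon=r/10$ gives $y\prec\sum_{|q-z|\le2y}\nu_{q}$, and hence $1\prec F_{z}$. Because $G_{z}$ hardly varies, there is a threshold $\theta=\Lambda^{-C}$, the same for all paths, such that
\begin{equation}
J(z,z')\ne0 \quad\Longrightarrow\quad
\text{one of $G_{z}$, $G_{z'}$ exceeds $3\theta$ at all times.}
\label{eq:detect}
\end{equation}

\subsection{Measurement of the current}

For $z\in B_{\delta}$, the $K^{2}$ points of $\mathcal{M}(z)=(z+w\mathbb{Z}^{2})\cap B$ will be called \textit{markers}. Suppose that they are all clean.

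For an edge $e$ between adjacent markers $y,y'$, consider $(2\pi)^{-1}\arg[(x-y)/(x-y')]$, with points regarded as complex numbers. This function jumps by 1 across $e$. Multiply it by a smooth cutoff equal to 1 within $w/2$ of $e$ and to 0 beyond $w$. The gradient of the product continues smoothly across $e$. Let $\bm{a}_{e}$ be this gradient, cut off smoothly within $\delta$ of $y$ and $y'$. With the proper sign, the integral of $\sum_{j}\bm{a}_{e}(x_{j})\cdot dx_{j}$ over the path is exactly $J(y,y')$.

Put $\omega(y)=1+\mathrm{dist}(y,X_{0})^{-2}$ for clean $y$, and $\omega(y)=0$ otherwise. We have $|\bm{a}_{e}(x)|\le C/\mathrm{dist}(x,\{y,y'\})$. At any time at most one exciton is within $r/2$ of a marker, and it is quiet. The others contribute at most $Cr^{-2}\ln(w/r)$ to the squared norm. Therefore
\begin{equation}
\sum_{j}|\bm{a}_{e}(x_{j}(t))|^{2}\prec\omega(y)+\omega(y') \ .
\label{eq:edge}
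\end{equation}

For two markers $z,z''$ we take a unit flow $\phi_{e}$ from $z$ to $z''$ along the edges, built by the random path method \cite{LyonsPeres}. Choose a third marker uniformly at random, join it to $z$ and $z''$ by lattice paths that follow the straight lines, and average. Such a path from $z$ uses a given edge at distance $jw$ with probability at most $C/(1+j)$. So for an edge with an end at $y$
\begin{equation}
|\phi_{e}|\le\frac{C}{1+|y-z|/w}+\frac{C}{1+|y-z''|/w} \ .
\label{eq:flow}
\end{equation}
By additivity, $J(z,z'')=\sum_{e}\phi_{e}J(e)$.

We now remove the edges that cannot carry current. Let $\tilde G_{y}$ be a fixed smooth symmetric function within $K^{-4}$ of $G_{y}$. Divide $[\theta,2\theta]$ into windows of length $K^{-3}$. Along the path each $\tilde G_{y}$ visits at most two windows. Since $\theta K^{3}\gg K^{2}$, some window is visited by none of them. Let $\chi$ be a smooth step that rises from 0 to 1 inside this window, and put
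\begin{equation}
\mathcal{A}=\sum_{e}\phi_{e}\,\chi_{e}(X)\sum_{j}\bm{a}_{e}(x_{j})\cdot dx_{j} \ , \hspace{0.7cm}
\chi_{e}=1-[1-\chi(\tilde G_{y})][1-\chi(\tilde G_{y'})] \ .
\label{eq:flux}
\end{equation}
These forms are labeled only by $z$, $z''$ and the window. They are included with size $K^{-1/5}$.

Along the path each $\chi_{e}$ is constant and equals 0 or 1. By Eq.~(\ref{eq:detect}) it equals 1 whenever $J(e)\ne0$. Hence $\int_{0}^{\beta}\mathcal{A}=J(z,z'')$ exactly. On the other hand, if $\chi_{e}=1$ then $1\prec F_{y}$ for one end $y$ of $e$. Each point lies in the support of a bounded number of the $\bm{a}_{e}$, so Eqs.~(\ref{eq:edge}) and (\ref{eq:flow}) give
\begin{equation}
|\mathcal{A}(X_{t})|^{2}\prec\Phi(z)+\Phi(z'') \ , \hspace{1cm}
\Phi(z)=\sum_{y\in\mathcal{M}(z)}\frac{F_{y}\,\bar\omega(y)}{(1+|y-z|/w)^{2}} \ .
\end{equation}
Here $\bar\omega(y)$ is the sum of $\omega$ over $y$ and the adjacent markers. If both $\Phi(z)$ and $\Phi(z'')$ are at most $K^{-1/2}$, the size $K^{-1/5}$ is not exceeded. Then Eq.~(\ref{eq:holder}) gives
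\begin{equation}
|J(z,z'')|\le C\Lambda^{2}K^{-1/5}<1 \ , \hspace{1cm}\text{that is,}\quad J(z,z'')=0 \ .
\label{eq:zero}
\end{equation}

\subsection{Average over the markers}

It remains to show that these conditions hold for most points. Choose $z$ and $z'$ independently and uniformly in $B_{\delta}$. Divide $B$ into $K^{2}$ squares of side $w$, and let $z''$ be the marker of $\mathcal{M}(z)$ in the square that contains $z'$. It is also uniform in $B_{\delta}$.

By Eq.~(\ref{eq:clean}), the probability that $z'$ or one of the markers is not clean is $\prec K^{-2}$.

The sum of $\delta^{2}\bar\omega(y)$ over the points of $B_{\delta}$ in any unit square is at most $Cr^{-2}\ln(1/\delta)\prec1$. With Eqs.~(\ref{eq:G}) and (\ref{eq:nu}), this bounds the mean of $\Phi(z)$ by
\begin{equation}
C\ln K\ \frac{\delta^{2}}{\ell^{2}}\sum_{y\in B_{\delta}}F_{y}\,\bar\omega(y)\prec
\frac{w}{\ell^{2}}\sum_{q}\nu_{q}\prec\frac{1}{K} \ .
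\end{equation}
So the probability that $\Phi(z)$ or $\Phi(z'')$ exceeds $K^{-1/2}$ is $\prec K^{-1/2}$.

Finally, $z'$ and $z''$ are independent uniform points of a randomly chosen square of side $w$. The segment between them passes within $\Delta$ of a given point with probability at most $CK^{-2}\Delta/w$. The probability that it meets an exchanging worldline is therefore $\prec\ell/K^{2}w=1/K$.

Outside these three events $J(z,z')=J(z,z'')+J(z'',z')=0$, and their total probability is less than $1/10$. Hence for some $z$ at least $9/10$ of the points $z'\in B_{\delta}$ are clean and have $J(z,z')=0$. No worldline enters the squares $z'+[0,\delta)^{2}$ attached to these points. Their union is the required set.

\section{Decay of coherence}
\label{sec:decay}

We finish with a Peierls argument. Place boxes on a square grid on the torus, with spacing between $\ell/4$ and $\ell/2$. Adjacent boxes share at least half of their area. If both are good, the sets found in Sec.~\ref{sec:cur} have a common point. A closed circuit of good boxes therefore contains a closed polygon that follows the circuit and has $J=0$ on every side.

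Where such a circuit is absent, planar duality provides a transverse chain of bad boxes, with diagonal steps allowed. There are at most $8^{j}$ chains of $j$ distinct boxes with a given start. Each contains at least $cj$ boxes that are separated as required in Eq.~(\ref{eq:peierls}). For large $\Lambda_{0}$ this gives
\begin{equation}
P_{O}(\text{a chain of $j$ bad boxes starts at a given box})\le\|O\|e^{-j} \ .
\label{eq:chain}
\end{equation}

Take first $O=1$. A circuit of good boxes around the torus in one direction forces the winding number in the other direction to vanish. So if $\bm{\Omega}\ne0$, a chain of bad boxes crosses a strip of width $L/2$. This has probability at most $C(L/\ell)e^{-L/2\ell}$. Equation (\ref{eq:gauss}) holds at each fixed $N$. Applied to multiples of $\sum_{j}dx_{j}/L$, and combined with Eq.~(\ref{eq:local}), it gives $\langle|\bm{\Omega}|^{4}\rangle\le C\beta^{2}\langle N^{2}\rangle/L^{4}\le C\beta^{2}$. The Cauchy--Schwarz inequality now yields Eq.~(\ref{eq:ns}).

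For Eq.~(\ref{eq:decay}) we may assume $\varphi,\varphi'\ge0$, because the kernel of the density matrix is nonnegative. By Eq.~(\ref{eq:local}) we may also assume $R\ge100\ell$. Let $N_{2}$ be the number of excitons in the two unit squares. The operator $\psi^{\dagger}(\varphi)\psi(\varphi')$ commutes with $N_{2}$, and at a given $N_{2}$ its norm is at most $N_{2}$. Let $O$ be its restriction to $N_{2}\le N_{*}$. The remainder contributes at most $\langle N_{2}^{2}\rangle/N_{*}\le C/N_{*}$.

Consider the boxes centered in the annulus between the radii $10\ell$ and $R/2$ around the first square. A circuit of good boxes around this annulus would give a polygon that separates the two ends of the open cycle. The net crossing of such a polygon is $\pm1$, so it cannot have $J=0$ on every side. Thus almost every path has a chain of at least $R/2\ell$ bad boxes that starts at the inner edge. By Eq.~(\ref{eq:chain}),
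\begin{equation}
\langle\psi^{\dagger}(\varphi)\psi(\varphi')\rangle\le CN_{*}e^{-R/2\ell}+C/N_{*} \ .
\end{equation}
The choice $N_{*}=e^{R/4\ell}$ gives Eq.~(\ref{eq:decay}) and completes the proof.

\section{Discussion}
\label{sec:disc}

Equations (\ref{eq:ns}) and (\ref{eq:decay}) establish the incoherent region below $T_{d}$ that was proposed in Ref.~\cite{LR} (region V of that paper). However small the ratio $T/T_{d}$ is, a sufficiently strong repulsion removes both superfluidity and algebraic order. The bound on the coherence length is a power of $T_{d}/T$. For comparison, the coherence length of the ideal gas grows as $\exp(\pi T_{d}/T)$.

The mechanism has two parts. Away from defects an exciton is held by the inertia of a large rigid neighborhood. Along lines of defects exchange is possible, but too few excitons take part in it to carry one whole unit of current across a large box. For this reason we do not need to prove crystalline order or to exclude grain boundaries.

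Equation (\ref{eq:shift}) replaces the estimated coefficient 10 in the blue shift with $\zeta\approx8.89$, at all $T\le2T_{d}$. This coefficient and a correction of order $g^{-1/2}$ are known from the harmonic theory of an assumed crystal \cite{Mora07}. Here they follow without that assumption.

The result has limitations. We have not evaluated $A$ and $\lambda$, and the values that this proof would give are far too large to locate the onset of coherence in a real structure. For that purpose simulations remain the better tool. They indicate that superfluidity is absent even at $T=0$ for large $g$, which we have not proved. The bound (\ref{eq:new}) shows that $T_{c}/T_{d}$ tends to zero, but it does not show that $T_{c}$ itself decreases with $n$, as suggested in Ref.~\cite{LR}. Spin, disorder and the internal structure of the exciton are outside the model.

\section{Conclusions}

For two-dimensional dipolar bosons with a large coupling constant $g$, the superfluid density vanishes in the thermodynamic limit and the one-particle density matrix decays exponentially down to temperatures of the order of $T_{d}g^{-c}$. This improves the general bound on the transition temperature by a power of $g$. In the same system the blue shift is $\zeta e^{2}d^{2}\bar n^{3/2}/\kappa$, with a nonnegative relative correction of order at most $g^{-1/2}$.

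\appendix

\section{Excess energy of a configuration}

Here we derive Eq.~(\ref{eq:coer}). Let $k_{\alpha}(x)=e^{-\pi\alpha|x|^{2}}$ and $\hat f(y)=\int f(x)e^{-2\pi ix\cdot y}d^{2}x$. We use the following result (Ref.~\cite{OpenAI}, Theorem 2.1 and Lemma 6.2; its proof is computer assisted).

\textit{For every $\alpha>0$ there is a real radial Schwartz function $f_{\alpha}$ on the plane such that $f_{\alpha}\le k_{\alpha}$ and $\hat f_{\alpha}\ge0$ everywhere, $f_{\alpha}=k_{\alpha}$ on $\mathcal{L}\setminus\{0\}$, and $\hat f_{\alpha}=0$ at the nonzero points of the dual lattice. For $\alpha\ge1$ it is an entire function of $|x|^{2}$.}

We apply it by the linear programming method of Cohn and Kumar \cite{Cohn07} and keep the remainder. The same remainder has been used to prove uniqueness of the periodic minimizer \cite{Faulhuber26} and stability of the Abrikosov lattice \cite{Abrikosov26}.

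First we repair $X$. Let $r_{0}=(\mu+1)^{-1/3}$. As long as two excitons are closer than $r_{0}$, we remove one of them. Then, as long as some point of $Q$ is farther than $R_{0}$ from all excitons, we add an exciton there. The potential at such a point is at most $C/r_{0}^{2}R_{0}$, and we fix $R_{0}\ge2$ so that this is less than $\mu-1$. Every step lowers $\mathcal{E}$ by at least 1. After $j$ steps we reach a configuration $X'$ with no close pairs and no voids, and
\begin{equation}
\mathcal{E}(X')+j\le\mathcal{E}(X) \ .
\label{eq:repair}
\end{equation}

Repeat $X'$ periodically with period $s+1$. Let $\rho$ be the density of the result and $E_{\alpha}$ its energy per unit area for the pair potential $k_{\alpha}$. Poisson summation and $\hat f_{\alpha}\ge0$ give
\begin{equation}
E_{\alpha}\ge\frac{1}{2}\left[\hat f_{\alpha}(0)\rho^{2}-f_{\alpha}(0)\rho\right]+
\frac{1}{(s+1)^{2}}\sum_{\{x,y\}\subset X'}(k_{\alpha}-f_{\alpha})(x-y) \ .
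\end{equation}
The first term is a convex function of $\rho$. By the same argument it is a lower bound on the energy per unit area $e_{\alpha}(\rho)$ of the triangular lattice of density $\rho$, with equality at $\rho=1$. The two functions thus have the same tangent at $\rho=1$, and
\begin{equation}
\mathcal{D}(\alpha)\equiv E_{\alpha}-e_{\alpha}(1)-e_{\alpha}'(1)(\rho-1)\ge
\frac{1}{(s+1)^{2}}\sum_{\{x,y\}\subset X'}(k_{\alpha}-f_{\alpha})(x-y)\ge0 \ .
\label{eq:lp}
\end{equation}

We have $|x|^{-3}=2\pi\int_{0}^{\infty}\alpha^{1/2}k_{\alpha}(x)d\alpha$. The same integrals of $e_{\alpha}(1)$ and $e_{\alpha}'(1)$ equal $\zeta/2$ and $\mu$. Since $X'$ has no close pairs, its dipolar interaction with its periodic images is at most $Cs\ln s$. Hence
\begin{equation}
0\le2\pi(s+1)^{2}\int_{0}^{\infty}\alpha^{1/2}\mathcal{D}(\alpha)\,d\alpha\le\mathcal{E}(X')+Cs\ln s \ .
\label{eq:mix}
\end{equation}

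Next we pass from this integral to the single value $\alpha=2$. The function $\mathcal{D}$ is analytic and bounded by $C$ in the complex disk $|\alpha-2|\le1$. On $[3/2,5/2]$ it is therefore within $Cs^{-2}$ of its Taylor polynomial of degree $\lceil3\ln s\rceil$. By Markov's inequality for the derivative of a polynomial, the maximum modulus of this polynomial on the interval is at most $C\ln^{2}s$ times the integral of its modulus. So
\begin{equation}
(s+1)^{2}\mathcal{D}(2)\le C\ln^{2}s\ [\mathcal{E}(X')+Cs\ln s] \ .
\label{eq:single}
\end{equation}

The function $k_{2}-f_{2}$ is nonnegative and analytic in $|x|$. It is not identically zero, because $\hat f_{2}$ has zeros and $\hat k_{2}$ has none. Its zeros in $0\le|x|\le2R_{1}$ thus form a finite set, which we take as $\mathcal{Z}$, and each has finite order. For some $m\ge2$,
\begin{equation}
(k_{2}-f_{2})(x)\ge c\,\mathrm{dist}(|x|,\mathcal{Z})^{m} \ , \hspace{1cm} |x|\le2R_{1} \ .
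\end{equation}
The configuration $X'$ has no voids, and each pair belongs to a bounded number of the disks around the points $q$. By Eq.~(\ref{eq:lp}), $\sum_{q}u_{q}^{m}(X')\le C(s+1)^{2}\mathcal{D}(2)$.

Finally, $u_{q}(X)$ differs from $u_{q}(X')$ at no more than $Cj$ points $q$. Equations (\ref{eq:repair}) and (\ref{eq:mix}) give $j\le\mathcal{E}(X)+Cs\ln s$. Together with Eq.~(\ref{eq:single}), this proves Eq.~(\ref{eq:coer}).

\end{document}
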